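# Weyl law and narrow sticky resonances of an open piecewise linear map

Claude

*Autonomous unpublished manuscript*

**Abstract.** For open maps with a sharply divided phase space, Ishii, Akaishi, Shudo and Schomerus proposed that the number $W_\gamma$ of resonances of width below $\gamma$ is a volume term plus a sticky term, the latter given by the classical survival probability at time $1/\gamma$. We study their piecewise linear map rigorously. A polygonal island carries its full Weyl count up to $O(\log^2\hbar)$ states, but the sticky term is absent in the semiclassical limit at fixed $\gamma$. When the island degenerates to a parabolic segment, we prove a different law, $W_\gamma\asymp\gamma^{1/2}\hbar^{-3/4}$, under arbitrarily weak absorption on the hyperbolic branch. Without this absorption, the lower bound holds for most values of the relative phase of the two branches. At $\gamma\propto\hbar$ this gives $\hbar^{-1/4}$ resonances where the ansatz predicts a bounded number.

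## I. INTRODUCTION

The Weyl law assigns one eigenstate of a closed system to each Planck cell, whatever the classical dynamics. For an open system the dynamics matters, since long-lived resonances are carried by orbits that escape slowly. In the hyperbolic case their number is expected to follow a fractal Weyl law [1,2]. The corresponding upper bounds have been proved and refined [3,4].

Much less is known for a mixed phase space. The laws proposed for hierarchical systems [5,6] rest on heuristic arguments and numerical work. Ishii, Akaishi, Shudo and Schomerus [7] considered the simpler case of a sharp border between regular and chaotic motion. Let $K$ be the trapped set, of area $\mu(K)$, and suppose that the additional area surviving to time $\tau$ decays as $C_s\tau^{-\nu}$. Their ansatz is

$$W_\gamma\simeq\frac{\mu(K)+C_s\gamma^\nu}{2\pi\hbar}\qquad(\hbar\to0).\tag{1}$$

They tested it numerically on a piecewise linear map with $\nu=1$, both at fixed $\gamma$ and at $\gamma=\alpha\hbar$. In the second regime the sticky term is the constant $C_s\alpha/2\pi$. Sticky eigenstates of closed maps of this type were studied recently in Ref. [8], but we know of no rigorous resonance count for the open map.

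Our aim is to supply such a count. We establish the first term of Eq. (1) and disprove the second at fixed $\gamma$, for the very operator used in Ref. [7]. For its parabolic case we then obtain

$$W_\gamma\asymp\gamma^{1/2}\hbar^{-3/4},\qquad \hbar^{3/2}\ll\gamma\ll\hbar^{1/2}.\tag{2}$$

Both bounds in Eq. (2) are proved with weak absorption on the hyperbolic branch. The lower bound is also proved for typical lossless kicks.

Several ideas come from earlier work. Escaping wave packets were used to count short-lived states in Ref. [2], and Weyl's inequalities were applied to damped quantum maps by Schenck [9]. The widths $j^2\hbar^{3/2}$ behind Eq. (2) have the scaling predicted by Vainshtein for the Fox–Li resonator [10,11]. Related decay rates occur for bouncing-ball modes [12] and for strip damping on a torus [13]. Variation of a parameter goes back to Hassell's work on the stadium [14]. Li and Zworski [15] construct bouncing-ball eigenfunctions of closed billiards by passing from a complex parameter to real ones through harmonic measure. We apply that passage to a spectral radius, in order to reach the eigenvalues of a non-normal matrix.

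Section II describes the classical map. Section III states and proves the counting formulas, and Sec. IV discusses their scope. The analytic estimates near the parabolic segment are derived in the Appendix.

## II. PIECEWISE LINEAR MAP AND ITS TRAPPED SETS

Let $x\in[-\frac12,\frac12)$ be the coordinate on the circle $\mathbb T$; the angle of Ref. [7] is $x+\frac12$. Put $I=[-\frac14,\frac14]$ and $d(x)=\max(|x|-\frac14,0)$. Wojtkowski's map [16] is

$$F:\quad p'=p-V'(x),\quad x'=x+p'\ (\mathrm{mod}\ 1),\qquad V=\tfrac k2x^2-k\,d(x)^2.\tag{3}$$

Orbits are absorbed on leaving $R=\mathbb T\times[-\frac34,\frac34]$. Let $K^\tau$ be the set of points whose iterates lie in $R$ for $0\le t<\tau$, and let $K=\bigcap_\tau K^\tau$. For the parameters considered below, Ref. [7] reports

$$\mu(K^\tau)-\mu(K)\simeq C_s/\tau.\tag{4}$$

None of our proofs uses Eq. (4).

We write $F_0$ for the linear map of the plane obtained by dropping the last term of $V$, and set $x_t=x\circ F_0^t$.

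### A. The case with a polygonal island

Let $k=k_n=2+2\cos(\pi/n)$ with $n\ge2$, which includes $k=2$ and $k=3$. Then $F_0$ is conjugate to the rotation by $\pi(n-1)/n$, and $F_0^n=\pm1$. The island is

$$K_0=\{|x_t|\le\tfrac14,\ 0\le t<n\}.$$

It is an affine image of a regular $2n$-gon. Since $p=x_0-x_{-1}$, it lies in $|p|\le\frac12$, so $K_0\subset K$. The sharp division assumed in Ref. [7] amounts to $\mu(K)=\mu(K_0)$.

### B. The case with a parabolic segment

For $k=4$ the orbits of $F_0$ are $x_t=(-1)^t(a+bt)$. The bounded ones fill the segment

$$\Sigma=\{p=2x,\ x\in I\}.$$

We shall need the fact that $\Sigma$ is the largest $F$-invariant subset of $\Omega=I\times[-\frac34,\frac34]$. Along an orbit in $\Omega$, the unreduced new position is $x+p'=\frac14p+\frac34p'$, of modulus at most $\frac34$. It belongs to $I+\mathbb Z$, so it belongs to $I$ unless $p=p'=\pm\frac34$. In that exceptional case the next momentum is $\pm\frac74$, which is excluded. The orbit is therefore a bounded orbit of $F_0$.

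The conditions $|a+bt|\le\frac14$ for $-1\le t<\tau$ define a surviving set of area $1/(4\tau)$ that stays over $I$. Hence, whatever absorption is added outside $I$, the surviving area lies between $1/(4\tau)$ and $\mu(K^\tau)$. Such absorption does not alter the exponent in Eq. (4).

## III. WEYL LAW FOR THE OPEN MAP

### A. Counting formulas

On $L^2(\mathbb T)$ the open quantum map of Ref. [7] is, up to a constant phase,

$$M=PU,\qquad U=e^{-i\hat p^2/2\hbar}e^{-iV/\hbar}.$$

Here $P$ projects onto $|\hat p|\le\frac34$ and has rank $N=O(1/\hbar)$. A resonance is a nonzero eigenvalue $\lambda$, and its width is $\Gamma=-\log|\lambda|$. We let $W_\gamma$ count the resonances with $\Gamma\le\gamma$, with algebraic multiplicity.

Throughout, $\hbar$ is small and $L=\log(1/\hbar)$. The letters $c,C$ denote positive constants that depend at most on $k$, unless indicated otherwise.

**Theorem 1.** (a) Let $k>0$. With $\tau_E=\lfloor cL\rfloor$,

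$$2\pi\hbar\,W_\gamma(M)\le\mu(K^{\tau_E})+C\hbar^{1/10}\qquad(\gamma\le\hbar^{-1/4}).\tag{5}$$

Moreover, $\limsup_{\hbar\to0}2\pi\hbar\,W_\gamma(M)\le\mu(K)$ whenever $\gamma\hbar\to0$.

(b) Let $k=k_n$ and $\beta>0$. Then

$$W_\gamma(M)\ge\frac{\mu(K_0)}{2\pi\hbar}-C_\beta L^2\qquad(\gamma\ge\hbar^\beta).\tag{6}$$

Part (a) shows that Eq. (1) fails for every fixed $\gamma>0$. If $\mu(K)=\mu(K_0)$, the two parts give $W_\gamma\sim\mu(K)/2\pi\hbar$ throughout $\hbar^\beta\le\gamma\ll1/\hbar$. If Eq. (4) also holds, the relative error is $O(1/L)$ for $\gamma\le\hbar^{-1/4}$.

Now let $k=4$, and let $\Pi$ be multiplication by the indicator function of $I$. Consider

$$M_\zeta=M\,[\Pi+\zeta(1-\Pi)],\qquad|\zeta|\le1.$$

For $\zeta=e^{i\phi}$ this quantizes the same open map, with a relative phase between its two linear branches. For $|\zeta|<1$, a fraction $\eta=1-|\zeta|^2$ is absorbed at each visit to the hyperbolic branch.

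More generally, we allow any multiplier $m(x)$ such that, for some $0<\eta\le1$,

$$m=1\ \text{on }I,\qquad 1-|m|^2\ge\eta\max\Big\{\tfrac14|m-1|^2,\ \min(1,d^2/\hbar)\Big\}.\tag{7}$$

This includes $M_\zeta$ for $|\zeta|<1$. Put $z_j=i(-1)^je^{2\pi^2ij^2\hbar}$.

**Theorem 2.** Let $k=4$ and $A=Mm$, with $m$ as in Eq. (7).

(a) For $1\le j\le c\eta\hbar^{-1/2}$, the operator $A$ has a resonance within $Cj^2\hbar^{3/2}/\eta$ of $z_j$.

(b) For $C\hbar^{3/2}/\eta\le\gamma\le c\eta\hbar^{1/2}$,

$$c\,(\eta\gamma)^{1/2}\hbar^{-3/4}\le W_\gamma(A)\le C\,(\gamma/\eta)^{1/2}\hbar^{-3/4}.\tag{8}$$

The constants are independent of $\eta$. Taking $\zeta>0$ with $\eta=1/L$, for example, gives $\|M_\zeta-M\|\to0$ and $W_{\alpha\hbar}(M_\zeta)=\hbar^{-1/4+o(1)}$.

**Theorem 3.** Let $k=4$, $0<\epsilon<1$ and $C\hbar^{3/2}/\epsilon\le\gamma\le c\epsilon\hbar^{1/2}$. Then

$$W_\gamma\ge c\,(\epsilon\gamma)^{1/2}\hbar^{-3/4}\tag{9}$$

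with probability at least $1-\epsilon$ in each of the following families:

(i) $M_{e^{i\phi}}$, with $\phi$ uniform on the circle;

(ii) $Me^{isw/\hbar}$, with $s\in\mathbb R$ distributed as $ds/[\pi(1+s^2)]$, where $w$ is bounded, $w=0$ on $I$ and $w\ge d^2$.

Family (ii) is the ordinary quantization of the potential $V-sw$. One may take $w=\cos^2 2\pi x$ outside $I$, so the effect does not depend on a phase discontinuity.

Along $\hbar=\hbar_02^{-n}$, take $\epsilon=n^{-2}$. The Borel–Cantelli lemma then shows that, for almost every $\phi$ or $s$, eventually

$$W_{\alpha\hbar}\ge c\sqrt\alpha\,\hbar^{-1/4}/L .$$

### B. Removing the states associated with escaping orbits

We prove Theorem 1(a). Let $\Lambda\ge2$ bound the norms of the two Jacobians of $F$. Fix an integer $\tau\ge1$ and a small $\delta>0$. Put $s=c\delta^2\Lambda^{-2\tau}/\hbar$ and assume $s\ge1$.

Let $\psi_X$ be the periodized Gaussian coherent state centred at $X=(x,p)$. These states satisfy

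$$\int_{\mathbb T\times\mathbb R}|\psi_X\rangle\langle\psi_X|\,dX=2\pi\hbar.\tag{10}$$

Call $X\in R\setminus K^\tau$ *good* if its orbit stays at distance at least $\delta$ from $x=\pm\frac14$ before it escapes, and from $p=\pm\frac34$ up to and including its escape. By area preservation, the other points of $R\setminus K^\tau$ have area at most $C\tau\delta$.

Along a good orbit, replace each kick by the quadratic branch containing the centre of the packet. Replace each $P$ by $1$, or by $0$ at escape. The packet then remains a Gaussian centred on the orbit, with position and momentum variances at most $\hbar\Lambda^{2\tau}$. Each replacement affects only a Gaussian tail beyond distance $\delta$, of norm at most $Ce^{-s}$. All the operators are contractions, so the errors add:

$$\|M^\tau P\psi_X\|\le C\tau e^{-s}.\tag{11}$$

Let $Y\subset\operatorname{Ran}P$ be spanned by the right singular vectors of $M^\tau P$ with singular value above $e^{-s/2}$. For good $X$, the projection of $\psi_X$ on $Y$ has norm at most $C\tau e^{-s/2}$. Also $\int_{X\notin R}\|P\psi_X\|^2dX\le C\sqrt\hbar$. Taking the trace of Eq. (10) over $Y$ gives

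$$2\pi\hbar\dim Y\le\mu(K^\tau)+C(\tau\delta+\tau^2e^{-s}+\sqrt\hbar).$$

Write $W=W_\gamma$. Weyl's inequality bounds the product of the $W$ largest eigenvalue moduli by the product of the $W$ largest singular values. If $W>\dim Y$, it yields

$$e^{-\gamma\tau W}\le e^{-s(W-\dim Y)/2}.$$

In every case $W\le\dim Y+2N\gamma\tau/s$, and hence

$$2\pi\hbar W_\gamma\le\mu(K^\tau)+C\big(\tau\delta+\tau\gamma/s+\tau^2e^{-s}+\sqrt\hbar\big).\tag{12}$$

Choose $\delta=\hbar^{1/8}$ and the largest $\tau$ with $\Lambda^{2\tau}\le\hbar^{-1/4}$. Then $s\ge c\hbar^{-1/2}$, and Eq. (5) follows. For the second assertion, take the limits $\hbar\to0$, $\delta\to0$ and $\tau\to\infty$ in Eq. (12), in that order. ∎

For a smooth potential and fixed $\tau,\delta$, Egorov's theorem gives Eq. (11) with $e^{-s}=\hbar$. Thus $\limsup2\pi\hbar W_\gamma\le\mu(K)$ at fixed $\gamma$ also holds for the smoothed maps with tiny islands in Ref. [7].

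### C. The case with a polygonal island

We prove Theorem 1(b). Let $U_0=e^{-i\hat p^2/2\hbar}e^{-ikx^2/2\hbar}$ act on $L^2(\mathbb R)$. The operator $\Pi_t=U_0^{-t}\Pi U_0^t$ projects onto $|\hat x_t|\le\frac14$. We have $\Pi_{t+n}=\Pi_t$, and $U_0^{2n}=e^{i\vartheta}$ is a scalar.

Two distinct projections $\Pi_t,\Pi_{t'}$ are unitarily equivalent to a time-limiting and a band-limiting projection, with time–bandwidth product $\mathcal T=O(1/\hbar)$. By Ref. [17], the number of eigenvalues $\lambda$ of $\Pi_t\Pi_{t'}\Pi_t$ in $(\epsilon,1-\epsilon)$ is at most $C\log(2+\mathcal T)\log(1/\epsilon)$ for $0<\epsilon<\frac12$.

The nonzero singular values of $[\Pi_t,\Pi_{t'}]$ are the numbers $\sqrt{\lambda(1-\lambda)}$, each taken twice. This commutator therefore has trace norm $O(L)$. For any fixed $b>0$, it is also the sum of an operator of rank $O(L^2)$ and one of norm at most $\hbar^b$.

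Put $Z=\Pi_0\cdots\Pi_{n-1}$. We first show that

$$\operatorname{tr}Z=\frac{\mu(K_0)}{2\pi\hbar}+O(L).\tag{13}$$

Reordering the factors of $Z$ costs $O(L)$ in trace norm. Changing the operator ordering in the quantization of a fixed symbol in $C_c^\infty$ costs $O(1)$ in trace norm [18].

Fix a smooth $\chi_1$ with $0\le\chi_1\le1$, equal to $1$ near $I$ and supported in $[-0.3,0.3]$. Inserting $\chi_1(\hat x_1)\chi_1(\hat x_0)$ in front of $Z$ changes the trace by $O(L)$. Split its symbol into finitely many pieces $a$ with small supports. We can arrange that each support either misses one of the strips $|x_t|\le\frac14$, or lies inside all but at most two of them.

A piece of the first kind contributes $O(L)$, as one sees by moving the corresponding projection next to $\operatorname{Op}(a)$. For a piece of the second kind, the same move removes all but two projections and leaves $\operatorname{tr}\Pi_t\operatorname{Op}(a)\Pi_{t'}$. With $\hat x_t$ ordered to the left of $\hat x_{t'}$, this trace is exactly $(2\pi\hbar)^{-1}\int_{K_0}a$. Summing proves Eq. (13).

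The positive contraction $H=ZZ^*$ satisfies $\operatorname{tr}H=\operatorname{tr}Z+O(L)$ and $\operatorname{tr}(H-H^2)=O(L)$. Its spectral subspace $Y_0$ for $[\frac12,1]$ thus has dimension $\mu(K_0)/2\pi\hbar+O(L)$.

Commuting $\Pi_t$ to the front gives $(1-\Pi_t)H=R_t+O(\hbar^b)$, with $\operatorname{rank}R_t=O(L^2)$. Set $Y=H\big(Y_0\cap\bigcap_t\ker R_t\big)$. Then

$$\dim Y\ge\frac{\mu(K_0)}{2\pi\hbar}-C_bL^2,\qquad\|(1-\Pi_t)v\|\le C\hbar^b\|v\|\quad(v\in Y).$$

Take a unit vector $v\in Y$ and put $v_t=U_0^tv$. The operator $\chi=\chi_1(x)\chi_1(x-\hat p)$ satisfies $\chi^*v_t=v_t+O(\hbar^b)$. The unfolding identity (A1) therefore gives

$$\langle v_{t+1},M\Pi v_t\rangle=1+O(\hbar^b).$$

Since $M$ is a contraction, $M\Pi v_t=\Pi v_{t+1}+O(\hbar^{b/2})$. It follows that $P\Pi Y$ has the same dimension as $Y$, and that $M_1=e^{-i\vartheta}M^{2n}$ differs from the identity on it by $O(\hbar^{b/2})$.

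It remains to pass from quasimodes to resonances, in the spirit of Ref. [19]. It suffices to treat $\gamma=\hbar^\beta$. Take $b=2\beta+6$ and $t=\gamma/N$, and define $G=t(1+t-M_1)^{-1}$ on $\operatorname{Ran}P$.

We have $\operatorname{Re}G\ge0$, and $G-1=O(\hbar^{b/2}/t)$ on $P\Pi Y$. Hence $\operatorname{Re}\operatorname{tr}G\ge\dim Y-1$. On the other hand, a resonance with $\Gamma\le\gamma$ contributes at most $1$ to this trace, and any other eigenvalue contributes at most $2t/\gamma$. Thus $W_\gamma\ge\dim Y-3$. ∎

### D. The case with a parabolic segment and weak absorption

We prove Theorem 2. Put $\ell=1/(2\sqrt\hbar)$ and $\kappa_j=\pi j/\ell$. The functions

$$u_j(x)=2e^{ix^2/\hbar}\sin2\pi j(x+\tfrac14)\,\mathbf 1_I(x),\qquad j\ge1,$$

form an orthonormal basis of $\operatorname{Ran}\Pi$. Write $f_j=\langle u_j,f\rangle$ and define

$$Q(f)=\sum_j\frac{\kappa_j^2}{1+\kappa_j^2}|f_j|^2+\|(1-\Pi)f\|^2\ \ge\ \ell^{-2}\|f\|^2 .$$

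The following estimates are proved in the Appendix.

**Proposition.** Let $|z|=1$, $f\in L^2(\mathbb T)$ and $g=(z-A)f$. Set

$$\mathcal E^2=\eta^{-1}\big(\|f\|^2-\|Af\|^2\big)+\|g\|^2+\hbar^4\|f\|^2.$$

There is an operator $B_1$, independent of $z$ and $f$, with $\|B_1\|\le C\ell$, such that

$$|(z-z_j)f_j-g_j|\le C\kappa_j\ell^{-1/2}\mathcal E\qquad(\kappa_j\le1),\tag{14}$$

$$Q(f)\le\operatorname{Re}\langle zB_1f,g\rangle+C\ell\mathcal E^2.\tag{15}$$

*Upper bound.* The term $C\ell\hbar^4\|f\|^2$ in Eq. (15) is at most $Q(f)/2$ and can be moved to the left. Taking $g=0$ then shows that $A$ has no eigenvalue on the unit circle.

For fixed $g$, insert $f=\sum_{t\ge0}z^{-t-1}A^tg$ and average over $|z|=1$. By Parseval's identity, the average of $\|f\|^2-\|Af\|^2$ is a telescoping sum equal to $\|g\|^2$. The average of $zf$ is $g$. Hence

$$\sum_{t\ge0}Q(A^tg)\le C\ell\eta^{-1}\|g\|^2.\tag{16}$$

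Let $X$ be the span of the generalized eigenvectors with $\Gamma\le\gamma$. Put $W=\dim X$ and $A_X=A|_X$. On $X$,

$$1=\sum_{t\ge0}A_X^t(1-A_XA_X^*)A_X^{*t}.$$

Schur's inequality gives $\operatorname{tr}(1-A_XA_X^*)\le\sum(1-|\lambda|^2)\le2\gamma W$. Applying Eq. (16) to the eigenvectors of this positive operator, we find

$$\operatorname{tr}_XQ\le C\ell\gamma W/\eta.$$

By the min–max principle, $\operatorname{tr}_XQ$ is at least the sum of the lowest $W$ eigenvalues of $Q$. That sum is at least $cW\min(1,W^2/\ell^2)$. When $\ell\gamma/\eta$ is small, we conclude that $W^2\le C\ell^3\gamma/\eta$. This is the upper bound in Eq. (8).

*Existence of the resonances.* For $\kappa_i,\kappa_j\le1$ we have

$$|z_i-z_j|\ge c|\kappa_i^2-\kappa_j^2|\ge c\,|i-j|\max(\kappa_i,\kappa_j)/\ell.\tag{17}$$

Fix $j$ and put $\rho=C_0\kappa_j^2/(\eta\ell)$. We first choose $C_0$ large, and then require $\kappa_j/\eta$ to be small. Suppose that

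$$(\lambda-A)f=\sigma u_j,\qquad|\lambda-z_j|\le\rho,\qquad\|f\|=1.$$

Apply the Proposition with $z=z_j$ and $g=(z_j-\lambda)f+\sigma u_j$. Since $\|f\|^2-\|Af\|^2\le2\|g\|$ and $\|g\|\le2$, we have $\mathcal E^2\le C(\rho+|\sigma|)/\eta$. Equation (14) gives

$$|\sigma-(\lambda-z_j)f_j|\le CC_0^{-1/2}\sqrt{\rho(\rho+|\sigma|)}\le\tfrac18(\rho+|\sigma|).$$

It follows that $|\sigma|\le2\rho$, and then

$$|\sigma-(\lambda-z_j)f_j|\le\tfrac38\rho,\qquad\|g\|\le3\rho,\qquad\mathcal E^2\le C\rho/\eta.\tag{18}$$

Equations (14) and (17) bound the other slow components:

$$\sum_{i\ne j,\ \kappa_i\le1}|f_i|^2\le C(\ell\rho/\kappa_j)^2+C\ell\mathcal E^2\le CC_0^2\kappa_j^2/\eta^2.$$

The components with $\kappa_i>1$ and the part outside $I$ have squared norm at most $2Q(f)$. By Eq. (15), this is at most $CC_0\kappa_j^2/\eta^2$. Thus $|f_j|\ge\frac12$.

In particular, there is no nonzero solution with $f_j=0$. The compression of $\lambda-A$ to $u_j^\perp$ is therefore injective. It is invertible because $A$ has finite rank and $\lambda\neq0$.

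For each $\lambda$ in the disc there is consequently a unique solution normalized by $f_j=1$. Its coefficient $\sigma(\lambda)$ is holomorphic, and Eq. (18) gives

$$|\sigma(\lambda)-(\lambda-z_j)|\le\tfrac34\rho.$$

By Rouché's theorem $\sigma$ has a zero in the disc, and this zero is an eigenvalue of $A$. Part (a) follows.

By Eq. (17), the discs with $\kappa_j\le c\eta$ are disjoint. The resonance in the $j$th disc has $\Gamma\le2\rho$. Counting the indices with $2\rho\le\gamma$ gives the lower bound in Eq. (8). ∎

### E. The case with a parabolic segment and lossless kicks

We prove Theorem 3. Family (i) extends to holomorphic contractions on $|\zeta|\le1$, and family (ii) to holomorphic contractions on $\operatorname{Im}s\ge0$. The stated probability laws are the harmonic measures seen from $\zeta=0$ and from $s=i$. At these two points Eq. (7) holds with $\eta=\frac12$, so Theorem 2(a) applies there.

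For $j\le c\hbar^{-1/2}$ and $0<r\le\frac12$, define

$$\varphi(\lambda)=\frac r{1+r-\bar z_j\lambda}.$$

On the closed unit disc,

$$1-\frac{|\lambda-z_j|}r\le|\varphi(\lambda)|\le\frac r{\sqrt{r^2+|\lambda-z_j|^2}}.\tag{19}$$

Let $S$ be the spectral radius of $\varphi(A)$ on $\operatorname{Ran}P$, where $A$ runs through the extended family. It is continuous and at most $1$. It is also subharmonic, by Vesentini's theorem that the spectral radius of a holomorphic matrix function is subharmonic [20].

At the interior point, Theorem 2(a) and Eq. (19) give $S\ge1-Cj^2\hbar^{3/2}/r$. At a boundary parameter with no resonance within $r$ of $z_j$, we have $S\le2^{-1/2}$. The submean inequality therefore yields

$$\operatorname{Prob}\{\text{no resonance within }r\text{ of }z_j\}\le Cj^2\hbar^{3/2}/r.\tag{20}$$

Take $r_j=C_1j^2\hbar^{3/2}/\epsilon$, with $C_1$ so large that this probability is at most $\epsilon/2$. Let $n=\lfloor c(\epsilon\gamma)^{1/2}\hbar^{-3/4}\rfloor$.

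In the stated range of $\gamma$ we have $n\ge1$ and $2r_n\le\gamma$, and the first $n$ discs are disjoint by Eq. (17). By Markov's inequality, the probability that more than $n/2$ of them are empty is at most $\epsilon$. This proves Eq. (9). ∎

## IV. CONCLUSIONS AND DISCUSSION

For the open piecewise linear map, the volume term of Eq. (1) is correct, while the survival probability at time $1/\gamma$ does not give the remaining resonances. At fixed $\gamma$ it gives too many. Near a parabolic segment, for $\hbar^{3/2}\ll\gamma\ll\hbar^{1/2}$, it gives too few for the operators of Theorems 2 and 3, by a factor of order at least $(\sqrt\hbar/\gamma)^{1/2}$.

The second effect has a simple interpretation. The $j$th mode crosses the segment in a time $\ell/\kappa_j$. For $\kappa_j\ll1$, diffraction at the ends reflects it almost completely, with a loss of order $\kappa_j$. Its width is then of order $\kappa_j^2/\ell\propto j^2\hbar^{3/2}$, much smaller than the inverse crossing time.

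These results do not conflict with the data of Ref. [7]. The bound (5) improves on Eq. (1) only when $L\gg1/\gamma$. The count (2) exceeds the ansatz only when $\alpha\ll\hbar^{-1/2}$, whereas $\alpha$ and $\hbar^{-1/2}$ were both of order $10^2$ in the main computations there.

Some questions remain open. Theorem 3 does not decide the regime $\gamma=\alpha\hbar$ at the single phase $\phi=0$ used in Ref. [7]. It does give $W_{\alpha\hbar}\to\infty$ for suitable phases $\phi=O(\hbar^b)$, for any $0<b<\frac12$, on taking $\epsilon=\hbar^b$. For lossless kicks we have no matching upper bound, since we have not excluded further narrow resonances in the chaotic region. For polygonal islands, the exact size of the second term is not determined by Eqs. (5) and (6).

## APPENDIX: UNFOLDING OF THE QUANTUM MAP AND ESTIMATES NEAR THE SEGMENT

### 1. Unfolding

We identify functions on $\mathbb T$ with functions on the line that vanish outside $[-\frac12,\frac12)$. A *cutoff* is a semiclassical pseudodifferential operator whose symbol is bounded with all its derivatives. We use the standard calculus and Egorov's theorem [18].

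Let $|m|\le1$ and $\tilde m=me^{ikd^2/\hbar}$. If a cutoff $\chi$ has compact microsupport in

$$\mathcal O=\{|x|<\tfrac12,\ |x-p|<\tfrac12,\ |p|<\tfrac34\},$$

then, uniformly in $m$,

$$\chi\,(Mm-U_0\tilde m)=O(\hbar^\infty):\ L^2(\mathbb T)\to L^2(\mathbb R).\tag{A1}$$

Indeed, both operators begin with the same multiplication, and $\chi(1-P)=O(\hbar^\infty)$. Free propagation on the circle is free propagation of the periodic extension. After one step, the nonzero integer translates in that extension are located in $|x-p|\ge\frac12$, where $\chi$ removes them by nonstationary phase.

From now on $k=4$, and $z,f,g,\mathcal E$ are as in the Proposition. We write $\Pi^\perp=1-\Pi$.

### 2. Localization on the segment

We have

$$\|f\|^2-\|Af\|^2=\int(1-|m|^2)|f|^2+\|(1-P)Umf\|^2.$$

Let $\Pi'$ project onto $|x|\le\frac14+\sqrt\hbar$. Equation (7) and $zf=Af+g$ imply

$$\|(1-\Pi')f\|+\|(\tilde m-1)f\|+\|(1-P)Umf\|+\|(1-P)f\|\le C\mathcal E.\tag{A2}$$

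Choose a smooth periodic potential equal to $2x^2$ on $|x|\le\frac13$. Denote its classical and quantum maps by $\tilde F$ and $\tilde U$. Equation (A2) gives $\|(z-\tilde U)f\|\le C\mathcal E$. It also gives $\|(1-\omega)f\|\le C\mathcal E$ for any fixed compactly supported cutoff $\omega=\omega_1(x)\omega_2(\hat p)$ equal to $1$ near $\Omega$. For fixed $n$, therefore,

$$f=\prod_{|t|\le n}\big(\tilde U^{-t}\omega\tilde U^t\big)\,f+O(\mathcal E).$$

The product has microsupport in $\bigcap_{|t|\le n}\tilde F^{-t}(\operatorname{supp}\omega)$. By Sec. II B and compactness, suitable $\omega$ and $n$ place this set in any prescribed neighbourhood of $\Sigma$. Consequently

$$\|(1-\chi)f\|\le C_\chi\mathcal E\tag{A3}$$

for every fixed cutoff $\chi$ equal to $1$ near $\Sigma$.

Now fix $\chi=\chi_1(x)\chi_2(\hat p-2x)$. Here $\chi_1$ is as in Sec. III C, and $\chi_2$ is even, takes values in $[0,1]$, equals $1$ near $0$ and is supported in $[-0.1,0.1]$. Equation (A1) applies to $\chi$, and Eq. (A3) applies to both $\chi$ and $U_0^{-1}\chi U_0$. Modulo vectors of norm $O(\mathcal E)$,

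$$U_0f\equiv\chi U_0f\equiv\chi U_0\tilde mf\equiv\chi Af\equiv z\chi f\equiv zf.\tag{A4}$$

We pass to the unitary representation $f\mapsto\hbar^{1/4}e^{-iy^2}f(\sqrt\hbar\,y)$ and keep the same names for vectors. Put $D=-i\partial_y$. Then $\hat p-2x$ becomes $\sqrt\hbar D$, the interval $I$ becomes $|y|\le\ell/2$, and $u_j$ becomes $\sqrt{2/\ell}\,\sin\kappa_j(y+\ell/2)$ on that interval.

The kernel of $U_0$ becomes $(2\pi i)^{-1/2}e^{-i(y+y')^2/2}$. Thus $U_0$ becomes

$$T=-iJe^{iD^2/2},\qquad (Jf)(y)=f(-y).$$

### 3. An estimate at the ends

**Lemma.** If $v\in L^2(\mathbb R)$ vanishes for $y<0$ and $|z|=1$, then

$$\|(1+|y|)^{-5}v\|\le C\,\|(z-e^{iD^2/2})v\|,$$

with an absolute constant.

*Proof.* Put $b(\xi)=z-e^{i\xi^2/2}$. The integral of $|b|^{-1/4}$ over a unit interval is bounded, uniformly in the interval and in $z$. This follows from the substitution $\xi\mapsto\xi^2/2$, with Hölder's inequality near $\xi=0$. If $\mathcal P_t$ is the Poisson kernel, then $\mathcal P_t*|b|^{-1/4}\le C/t$ for $0<t\le1$.

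The function $\hat v(\xi)=\int e^{i\xi y}v\,dy$ belongs to the Hardy space of the upper half-plane. Hence $\log|\hat v(\xi+it)|\le(\mathcal P_t*\log|\hat v|)(\xi)$. Writing $\hat v=(b\hat v)/b$ and applying Jensen's inequality to each factor gives

$$|\hat v(\xi+it)|^2\le\big(\mathcal P_t*|b\hat v|^2\big)(\xi)\,\big(\mathcal P_t*|b|^{-1/4}\big)(\xi)^8.$$

Integration in $\xi$ yields $\|e^{-ty}v\|^2\le Ct^{-8}\|b(D)v\|^2$. Multiply by $t^9$ and integrate over $0<t<1$. ∎

By Eqs. (A2) and (A4), $\|(z-T)\Pi'f\|\le C\mathcal E$. Apply the Lemma to the even and odd parts of $\Pi'f$, at both ends of the interval $|y|\le\ell/2+1$. With

$$h=\Pi f,\qquad r=(z-T)h,\qquad\|h\|_\partial=\big\|(1+\ell/2-|y|)^{-5}h\big\|_{L^2(|y|\le\ell/2)},$$

the result is

$$\|\Pi^\perp f\|+\|r\|+\|h\|_\partial\le C\mathcal E.\tag{A5}$$

Next put $e=Af-T\tilde mf$. Since $\tilde m=1$ on $I$,

$$r-g=-z\Pi^\perp f+T\Pi^\perp\tilde mf+e.$$

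This shows that $\|e\|\le C\mathcal E$, while Eq. (A1) gives $\|\chi e\|\le C\ell^{-4}\mathcal E$. For $v\in H^1(\mathbb R)$ we also have $\|(1-\chi^*)v\|\le\|\Pi^\perp v\|+C\ell^{-1}\|Dv\|$. Therefore

$$|\langle v,r-g\rangle|\le C\mathcal E\Big(\|\Pi^\perp v\|+\|\Pi^\perp T^*v\|+\ell^{-1}\|Dv\|+\ell^{-4}\|v\|\Big).\tag{A6}$$

### 4. Proof of Eq. (14)

The distribution $(D^2-\kappa_j^2)u_j$ consists of two delta functions at $y=\pm\ell/2$, with weights of modulus $\kappa_j\sqrt{2/\ell}$. Take an even $\psi\in C_c^\infty$ equal to $1$ on $[-2,2]$, and put $v_j=(1-\psi(D))u_j$. Then

$$(T^*-\bar z_j)u_j=(T^*-\bar z_j)\psi(D)u_j+(\bar z-\bar z_j)v_j+(T^*-\bar z)v_j.$$

Up to phases, the first term and $v_j$ are obtained from the two delta functions by the Fourier multipliers

$$\psi(\xi)\,\frac{e^{-i\xi^2/2}-e^{-i\kappa_j^2/2}}{\xi^2-\kappa_j^2},\qquad\frac{1-\psi(\xi)}{\xi^2-\kappa_j^2}.$$

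These multipliers are bounded in $H^5$, uniformly for $\kappa_j\le1$. Their inverse transforms are therefore bounded in $L^2$ with the weight $(1+|y|)^5$. It follows that

$$\|(T^*-\bar z_j)u_j\|\le C\kappa_j\ell^{-1/2},$$

$$|\langle(T^*-\bar z_j)u_j,h\rangle|\le C\kappa_j\ell^{-1/2}\big(\|h\|_\partial+\|r\|\big).$$

Now use the identity

$$\langle u_j,r\rangle=(z-z_j)f_j-\langle(T^*-\bar z_j)u_j,h\rangle.$$

Equation (A5), together with Eq. (A6) for $v=u_j$, gives Eq. (14).

### 5. Proof of Eq. (15)

Define

$$a(\xi)=\chi_2(\sqrt\hbar\,\xi)\frac{\xi}{1+\xi^2},\qquad q(\xi)=\xi a(\xi),\qquad B=y\,a(D)-\tfrac i2a'(D).$$

The operator $B$ is symmetric and commutes with $J$, and $T^*BT=B-q(D)$. Put $\mathcal S^2=\langle h,q(D)h\rangle$. Since $0\le q\le1$, we have $\|q(D)h\|\le\mathcal S$. Inserting $Th=zh-r$ gives the virial identity

$$\mathcal S^2=2\operatorname{Re}\langle zBh,r\rangle-\langle r,Br\rangle.\tag{A7}$$

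The kernel of $a(D)$ is the convolution of $\frac i2\operatorname{sgn}(y)e^{-|y|}$ with a Schwartz approximate identity. It is bounded and rapidly decreasing, uniformly in $\hbar$. Hence

$$\|B\Pi\|\le C\ell,\qquad\|\Pi^\perp Bh\|\le C\ell\|h\|_\partial\le C\ell\mathcal E.$$

On the support of $a$ we have $|\xi|\le\ell/5$. By nonstationary phase, $y\,a(D)r$ and $y\,q(D)h$ have norm $O(\hbar^\infty)\|h\|$ on $|y|\ge\ell$. Using $DB=y\,q(D)-ia(D)-\frac i2Da'(D)$, we obtain

$$\|Br\|\le C\ell\mathcal E,\qquad\|DBh\|\le\ell\mathcal S+C\|h\|.$$

Finally, $T^*Bh=\bar z\,(Bh-q(D)h+T^*Br)$, so $\|\Pi^\perp T^*Bh\|\le C\ell\mathcal E+\mathcal S$. We can now apply Eq. (A6) with $v=zBh$ in Eq. (A7):

$$\mathcal S^2\le2\operatorname{Re}\langle zBh,g\rangle+C\mathcal E\big(\ell\mathcal E+\mathcal S+\ell^{-1}\|h\|\big).\tag{A8}$$

It remains to compare $\mathcal S^2$ with $Q(f)$. By Eqs. (A3) and (A5), removing the factor $\chi_2$ from $q$ changes $\mathcal S^2$ by $O(\mathcal E^2)$. The resulting form is $\|h\|^2-\langle h,(1+D^2)^{-1}h\rangle$.

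Replacing the free Green function here by the Dirichlet Green function of $|y|\le\ell/2$ produces the sum in $Q(f)$. By the method of images, the two kernels differ by at most $Ce^{-(\ell/2-|y|)}e^{-(\ell/2-|y'|)}$. The change is thus $O(\|h\|_\partial^2)$, and

$$|Q(f)-\mathcal S^2|\le C\mathcal E^2.$$

Since $\ell^{-1}\|h\|\le Q(f)^{1/2}$, Eq. (A8) becomes

$$Q(f)\le2\operatorname{Re}\langle zB\Pi f,g\rangle+C\ell\mathcal E^2+\tfrac12Q(f).$$

This is Eq. (15), with $B_1=4B\Pi$ followed by restriction to the fundamental interval. ∎
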